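\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clry}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}

\begin{document}
\title[An elementary proof of $L^p$ resolvent estimates]{An elementary proof of the $L^p$ resolvent estimate for Laplace-Beltrami operators on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dos Santos Ferreira, Kenig and Salo proved that the resolvent of the Laplace-Beltrami operator on a compact manifold is bounded from $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$, uniformly outside a parabola. We give a short, self-contained proof. The resolvent is the Laplace transform of the wave propagator. For short times we replace the propagator by Kirchhoff's formula read in normal coordinates, and Sobolev's inequality controls the error. The contribution of long times is absorbed by an energy inequality. No oscillatory integral theorem, stationary phase, pseudodifferential calculus or spectral cluster estimate is used. Sogge's cluster estimate at the Sobolev exponent follows as a corollary.
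\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the uniform resolvent estimate of Dos Santos Ferreira, Kenig and Salo \cite{DKS} from the material of a first course in partial differential equations. That estimate is the analogue on compact manifolds of the inequalities of Kenig, Ruiz and Sogge \cite{KRS} in Euclidean space and of Shen \cite{Shen} on the torus.

Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n \geq 3$. We write $\Delta_g$ for its Laplace-Beltrami operator, $d_g$ for its distance and $\dd V_g$ for its volume. We set
$$ R(z) = (-\Delta_g+z)^{-1}, \qquad p=\frac{2n}{n+2}, \qquad q=\frac{2n}{n-2}. $$
With the principal branch of the square root, the spectral parameter will range over
$$ \Xi_\delta = \big\{ z \in \C \setminus \R_- : \re \sqrt{z} \geq \delta \big\}, $$
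which is the region outside a parabola surrounding the spectrum of $\Delta_g$.

\begin{thm}[\cite{DKS}]
\label{Intro:MainThm}
There is a constant $C$, depending only on $(M,g)$, such that
\begin{align}
\label{Intro:MainEst}
  \|u\|_{L^{\frac{2n}{n-2}}(M)} \leq C \delta^{-2} \, \|(\Delta_g-z)u\|_{L^{\frac{2n}{n+2}}(M)}
\end{align}
for all $\delta \in (0,1)$, $z \in \Xi_\delta$ and $u \in \Cinf(M)$.
\end{thm}

The dependence on $\delta$ is not stated in \cite{DKS}. It comes with the proof below, and the example $u=1$, $z=\delta^2$ shows that it has the right order.

Several proofs of this theorem are known. The original one combines a high order Hadamard parametrix for $R(z)$, asymptotics of Bessel functions and the Carleson-Sj\"olin theory of oscillatory integrals. Frank and Schimmer \cite{FS} refined it to reach the Stein-Tomas exponent. Burq, Dos Santos Ferreira and Krupchyk \cite{BDK} factorize the operator microlocally and apply semiclassical Strichartz estimates. Smith \cite{Smith} uses square function estimates for the wave equation. Cuenin \cite{Cue} takes the spectral cluster estimates of Sogge \cite{Sog} as given. These yield \eqref{Intro:MainEst} up to a logarithm, which he removes by a further argument localized in phase space.

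The proof closest to ours is that of Bourgain, Shao, Sogge and Yao \cite{BSSY}; see also \cite{SY}. They express the resolvent through the wave group and separate short from long times. For short times they use the Hadamard parametrix of the wave equation, stationary phase and Littlewood-Paley theory, and they interpolate between $L^2$ and $L^\infty$ bounds on dyadic time intervals, in the manner of Tomas \cite{Tom}. For long times they invoke Sogge's estimates, whose proof needs a parametrix and oscillatory integral bounds of its own.

We keep the splitting in time and the dyadic interpolation from \cite{BSSY}. The rest is replaced by two observations, which we have not found in the literature on this problem.

\begin{enumerate}
\item \emph{One term of the parametrix is enough.} The flat solution formula for the wave equation, applied in normal coordinates with the square root of the volume density as a weight, differs from the true propagator by an operator bounded from $H^{-1}$ to $L^q$. Since $L^p \subset H^{-1}$, this error is harmless. The only kernel left to estimate is Euclidean, and integration by parts in time suffices for it.
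\item \emph{Long times can be absorbed.} Their contribution factors as $R(z)S(z)R(z)$, where $S(z)$ has norm $O(|z|^{1/2})$ on $L^2$. An energy inequality then shows that $K=\|R(z)\|_{L^p \to L^q}$ satisfies $K \leq C + CK/\re\sqrt{z}$. This bounds $K$ when $\re \sqrt{z}$ is large, and the same energy inequality gives the remaining values of $z$.
\end{enumerate}

The individual devices are classical. The weight in (1) is Hadamard's leading coefficient \cite[Section 17.4]{Hor}. Freezing a variable by Sobolev embedding, as in Lemma \ref{Par:Compare}, is a familiar way to bound pseudodifferential operators. The energy inequality, followed by an absorption, is also used in \cite{BDK}, there to control the error terms in Strichartz estimates.

\begin{rem}
The results we quote are the spectral theorem, the Sobolev embeddings, the Riesz-Thorin theorem, the Kirchhoff-Poisson formula \eqref{Flat:Kirchhoff} and the expression \eqref{Par:Radial} for the Laplacian of a radial function. We treat only the exponents of Theorem \ref{Intro:MainThm}, and not the other pairs studied in \cite{DKS,FS,SY}.
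\end{rem}

We abbreviate the norm of $L^r(M)$ to $\|\cdot\|_r$ and put $\|u\|_{H^s}=\|(1-\Delta_g)^{s/2}u\|_2$. The embeddings we need are
$$ H^1 \subset L^q, \qquad L^p \subset H^{-1}, \qquad H^s \subset \mathcal{C}^k \quad (s>k+n/2). $$
Operator norms are computed on smooth functions, and a prime denotes a derivative in one real variable. The notation $A \lesssim B$ means $A \leq CB$, where $C$ may depend on $(M,g)$, on fixed cutoff functions and on Sobolev indices, but never on $z$ or $\delta$.

Section \ref{Sec:Flat} contains the Euclidean kernel bound. In Section \ref{Sec:Par} we build the parametrix and compare it with the propagator. Theorem \ref{Intro:MainThm} is proved in Section \ref{Sec:Res}, and Section \ref{Sec:Clu} deduces the cluster estimate from it.

\section{The flat wave equation}
\label{Sec:Flat}

Let $\Delta$ be the Laplacian of $\R^n$. For $h \in \Cinf(\R^n)$, let $E(t)h$ be the value at time $t \geq 0$ and at the origin of the solution of
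$$ \d_t^2 w = \Delta w, \qquad w|_{t=0}=0, \qquad \d_t w|_{t=0}=h. $$
Thus
\begin{align}
\label{Flat:Eq}
  E''(t)h = E(t)\Delta h, \qquad E(0)h=0, \qquad E'(0)h=h(0).
\end{align}
Write $\frac{n-1}{2}=k+\gamma$, with $k$ an integer and $\gamma \in \{0,\frac12\}$. The Kirchhoff-Poisson formulas for odd and even $n$ \cite[Section 2.4.1]{Eva} can be stated together as
\begin{align}
\label{Flat:Kirchhoff}
  E(t)h = c_n \Big(\frac{1}{t}\,\d_t\Big)^{k} \int_{|v|<t} \frac{h(v)}{(t^2-|v|^2)^{\gamma}} \, \dd v, \qquad t>0.
\end{align}
In particular, $E(t)h$ depends only on the means of $h$ over the spheres $|v|=\rho$ with $0<\rho<t$. So $h$ need only be defined near the ball $|v| \leq t$. Rescaling $v$ and using $n-2\gamma=2k+1$, we also get
\begin{align}
\label{Flat:Smooth}
  E(t)h = \sum_{j=0}^k c_{n,j} \, t^{j+1} \, \d_t^j \int_{|v|<1} \frac{h(tv)}{(1-|v|^2)^{\gamma}} \, \dd v.
\end{align}
Hence $E(t)h$ is smooth in $t$ and in any parameter on which $h$ depends smoothly. For $t \leq 1$ it is controlled by the $\mathcal{C}^k$ norm of $h$ on the ball $|v| \leq t$.

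\begin{lemma}
\label{Flat:Disp}
Let $\beta \in \Cinf_0(\R)$ be supported in $[\frac14,1]$. If $r>0$, $\re \zeta \geq 0$ and $r|\zeta| \geq 1$, then
$$ \int_0^\infty \beta(t/r) \, \e^{-\zeta t} E(t)h \, \dd t = \int_{|v|<r} \kappa(|v|) \, h(v) \, \dd v $$
with a function $\kappa$ independent of $h$ such that $|\kappa| \lesssim |\zeta|^{-1} (|\zeta|/r)^{\frac{n-1}{2}}$.
\end{lemma}

\begin{proof}
Insert \eqref{Flat:Kirchhoff} and integrate by parts $k$ times in $t$. This gives the formula with
$$ \kappa(\rho) = c_n \int_\rho^\infty \frac{\e^{-\zeta t} \, b(t)}{(t^2-\rho^2)^{\gamma}} \, \dd t, \qquad
   b = \Big((\zeta-\d_t) \circ \frac1t\Big)^{k} \beta(t/r). $$
The function $b$ is supported in $[r/4,r]$. Since $1/r \leq |\zeta|$, it satisfies
$$ |b|+r|b'| \lesssim (|\zeta|/r)^k. $$
The integral may therefore start at $t_0=\max(\rho,r/4)$, and for $t>t_0$ we have $t^2-\rho^2 \geq r(t-t_0)/4$.

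The interval from $t_0$ to $t_0+|\zeta|^{-1}$ contributes at most a constant times
$$ (|\zeta|/r)^k \int_0^{1/|\zeta|} (rs)^{-\gamma} \, \dd s \lesssim |\zeta|^{-1} (|\zeta|/r)^{k+\gamma}. $$
On the remaining half-line, $(t^2-\rho^2)^{-\gamma}$ is nonincreasing and $\lesssim (|\zeta|/r)^\gamma$. Its product with $b$ thus has supremum and total variation $\lesssim (|\zeta|/r)^{k+\gamma}$ there. One more integration by parts against $\e^{-\zeta t}$ supplies the factor $|\zeta|^{-1}$.
\end{proof}

\section{A one-term parametrix}
\label{Sec:Par}

The wave propagator on $M$ is
$$ U(t) = \frac{\sin (t\sqrt{-\Delta_g})}{\sqrt{-\Delta_g}}, \qquad t \geq 0. $$
It satisfies $U''=\Delta_g U$, $U(0)=0$ and $U'(0)=\id$. By the spectral theorem,
\begin{align}
\label{Par:Ubounds}
  \|U(t)\|_{L^2 \to L^2} \leq t, \quad \|U'(t)\|_{L^2 \to L^2} \leq 1, \quad \|U(t)\|_{H^s \to H^{s+1}} \leq 1+t.
\end{align}

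\subsection{Construction of the parametrix}

Fix $\eps \in (0,1)$ smaller than the injectivity radius of $M$. In normal coordinates $y=\exp_x v$ centred at $x$, write $\dd V_g(y)=J(x,y)\,\dd v$, and put $\alpha=J^{-1/2}$. This function is smooth and positive near the set $\{d_g(x,y) \leq \eps\}$, and $\alpha(x,x)=1$. We carry $f \in \Cinf(M)$ to the tangent space at $x$ by
$$ f_x(v) = \frac{f(y)}{\alpha(x,y)}, \qquad \text{so that} \qquad f_x(v)\, \dd v = \alpha(x,y) f(y) \, \dd V_g(y). $$
The parametrix is
$$ W(t)f(x) = E(t)f_x, \qquad 0 \leq t \leq \eps. $$
Here $T_xM$ is identified with $\R^n$ by an orthonormal basis, whose choice does not matter. By \eqref{Flat:Smooth}, the function $W(t)f(x)$ is smooth in $(t,x)$, and
\begin{align}
\label{Par:Crude}
  \|W(t)f\|_\infty \lesssim \|f\|_{\mathcal{C}^k}.
\end{align}
Choose $Q \in \Cinf(M \times M)$ equal to $-\alpha^{-1}\Delta_{g,y}\alpha$ where $d_g(x,y) \leq \eps$, and set
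$$ W_Q(t)f(x) = \big[W(t)\big(Q(x,\cdot)f\big)\big](x). $$

\begin{lemma}
\label{Par:DuhamelLem}
For $0 \leq t \leq \eps$ we have, on smooth functions,
\begin{align}
\label{Par:Duhamel}
  W(t) = U(t) + \int_0^t W_Q(s) \, U(t-s) \, \dd s.
\end{align}
\end{lemma}

\begin{proof}
Fix $x$, and regard $J$, $\alpha$, $Q$ and $\rho=d_g(x,y)=|v|$ as functions of $y$. Let $\phi=\phi(\rho)$ with $\phi \in \Cinf_0((0,\eps))$. In polar coordinates \cite[Section 4.B]{GHL},
\begin{align}
\label{Par:Radial}
  \Delta_g \phi = \phi'' + \Big(\frac{n-1}{\rho} + \frac{\d_\rho J}{J}\Big)\phi' = \Delta \phi + \frac{\d_\rho J}{J}\,\phi',
\end{align}
where $\Delta$ acts in $v$. Since $2\d_\rho \alpha = -\alpha \, \d_\rho J/J$, the product rule gives
$$ (\Delta_g+Q)(\alpha \phi) = \alpha \, \Delta \phi. $$
Applying Green's formula in $\R^n$ and then on $M$, we obtain
$$ \int \phi \, \Delta f_x \, \dd v = \int_M f \, (\Delta_g+Q)(\alpha\phi) \, \dd V_g = \int \phi \, \big((\Delta_g+Q)f\big)_x \, \dd v. $$
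As $\phi$ is arbitrary, $\Delta f_x$ and $((\Delta_g+Q)f)_x$ have the same mean over each sphere $|v|=\rho<\eps$. Hence $E(t)$ takes the same value on these two functions, and \eqref{Flat:Eq} becomes
$$ W''(t) = W(t)\Delta_g + W_Q(t), \qquad W(0)=0, \qquad W'(0)=\id. $$
It follows that
$$ \frac{\dd}{\dd s}\big[ W'(s)U(t-s) + W(s)U'(t-s) \big] = W_Q(s)U(t-s). $$
Integrating over $0 \leq s \leq t$ gives \eqref{Par:Duhamel}.
\end{proof}

\subsection{Comparison with the propagator}

The factor $U(t-s)$ in \eqref{Par:Duhamel} gains a derivative. We use this repeatedly to improve the crude bound \eqref{Par:Crude}.

\begin{lemma}
\label{Par:Compare}
For $0 \leq t \leq \eps$,
$$ \|W(t)-U(t)\|_{L^p \to L^q} \lesssim 1, \qquad \|W(t)\|_{L^2 \to L^2} \lesssim t, \qquad \|W'(t)\|_{L^2 \to L^2} \lesssim 1. $$
\end{lemma}

\begin{proof}
For integers $m \geq 0$, let
$$ A_m = \sup_{0 \leq t \leq \eps} \|W(t)\|_{H^m \to L^q} \in [0,\infty]. $$
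We first show that
\begin{align}
\label{Par:Freeze}
  \|W_Q(t)\|_{H^m \to L^q} \lesssim A_m.
\end{align}
Put $F(x,x') = [W(t)(Q(x',\cdot)f)](x)$, so that $W_Q(t)f(x)=F(x,x)$. Sobolev embedding in the variable $x'$ gives
$$ |F(x,x)|^q \leq \sup_{x'} |F(x,x')|^q \lesssim \int_M \big|(1-\Delta_{g,x'})^n F(x,x')\big|^q \, \dd V_g(x'). $$
The derivatives fall on $Q$. Setting $\widetilde{Q}(x',y)=(1-\Delta_{g,x'})^n Q(x',y)$ and integrating in $x$, we get
$$ \|W_Q(t)f\|_q^q \lesssim \int_M \big\|W(t)\big(\widetilde{Q}(x',\cdot)f\big)\big\|_q^q \, \dd V_g(x') \lesssim A_m^q \|f\|_{H^m}^q, $$
because multiplication by $\widetilde{Q}(x',\cdot)$ is bounded on $H^m$ uniformly in $x'$. This proves \eqref{Par:Freeze}.

For $m \geq 0$, the propagator maps $H^m$ to $H^{m+1} \subset L^q$. Therefore \eqref{Par:Duhamel} and \eqref{Par:Freeze} imply
$$ A_m \lesssim 1 + A_{m+1}. $$
By \eqref{Par:Crude}, $A_m$ is finite when $m>k+n/2$. Descending on $m$, we find that $A_0$ is finite. So $W_Q(s)$ is bounded from $L^2$ to $L^q$, uniformly in $s$.

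Since $U(t-s)$ maps $L^p \subset H^{-1}$ to $L^2$, the first estimate now follows from \eqref{Par:Duhamel}. The third follows from
$$ W'(t) = U'(t) + \int_0^t W_Q(s) \, U'(t-s) \, \dd s $$
and $L^q \subset L^2$. The second follows from the third, since $W(0)=0$.
\end{proof}

\section{Resolvent estimates}
\label{Sec:Res}

From now on $z=\zeta^2$ with $\re \zeta>0$. If $a \in \Cinf([0,\infty))$ is constant for large $t$, define
$$ T(a) = \int_0^\infty a(t) \, \e^{-\zeta t} \, U(t) \, \dd t. $$
This operator is a function of $\Delta_g$. Using $\Delta_g U=U''$ and integrating by parts twice, we find
\begin{align}
\label{Res:Identity}
  (-\Delta_g+z)T(a) = a(0)\id + T(La), \qquad L = 2\zeta \d_t - \d_t^2.
\end{align}
In particular $T(1)=R(z)$. Fix $\chi \in \Cinf(\R;[0,1])$ with $\chi(t)=1$ for $t \leq \frac12$ and $\chi(t)=0$ for $t \geq 1$. Let
$$ r_\nu = 2^{-\nu}\eps, \qquad \chi_\nu(t)=\chi(t/r_\nu), \qquad \nu \geq 0. $$
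We split the resolvent into its short time and long time parts,
$$ R(z)=T(\chi_0)+T(1-\chi_0). $$

The following $L^2$ bound serves for both parts. Let $Y$ stand for either $U$ or $W$, and let $b \in \Cinf_0(\R)$ be supported in $[0,r]$ with $r \leq \eps$. Then
\begin{align}
\label{Res:L2}
  \bigg\| \int_0^r b(t) \, \e^{-\zeta t} \, Y(t) \, \dd t \bigg\|_{L^2 \to L^2} \lesssim \frac{r}{|\zeta|} \, \sup\big(|b|+r|b'|\big).
\end{align}
Indeed, the integral equals $\zeta^{-1}\int_0^r \e^{-\zeta t}(b'Y+bY')\,\dd t$, and we apply \eqref{Par:Ubounds} or Lemma \ref{Par:Compare}.

\subsection{Parametrix estimates}

\begin{prop}
\label{Res:Short}
If $|\zeta| \geq 1/\eps$, then $\|T(\chi_0)\|_{L^p \to L^q} \lesssim 1$.
\end{prop}

\begin{proof}
Choose $N \geq 0$ with $1 \leq r_N|\zeta|<2$. The function $\beta(t)=\chi(t)-\chi(2t)$ is supported in $[\frac14,1]$. With $\beta_\nu(t)=\beta(t/r_\nu)$, we have
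$$ T(\chi_0) = T(\chi_N) + \sum_{0 \leq \nu < N} T(\beta_\nu). $$

Consider first $T(\chi_N)$. The functions $\chi_N$ and $L\chi_N$ vanish for $t \geq r_N$, and $|L\chi_N| \lesssim r_N^{-2}$. Since $\|U(t)\|_{L^2 \to L^2} \leq t$, the operators $T(\chi_N)$ and $T(L\chi_N)$ have norms $O(r_N^2)$ and $O(1)$ on $L^2$. By \eqref{Res:Identity},
$$ (1-\Delta_g)T(\chi_N) = \id + T(L\chi_N) + (1-\zeta^2)T(\chi_N), $$
and the right-hand side is uniformly bounded on $L^2$. As $T(\chi_N)$ is a function of $\Delta_g$, it is uniformly bounded from $H^{-1}$ to $H^1$, and hence from $L^p$ to $L^q$.

In the other terms we replace $U$ by $W$ and set
$$ \widetilde{T}_\nu = \int_0^\eps \beta_\nu(t) \, \e^{-\zeta t} \, W(t) \, \dd t. $$
By Lemma \ref{Par:Compare}, $\|T(\beta_\nu)-\widetilde{T}_\nu\|_{L^p \to L^q} \lesssim r_\nu$. By Lemma \ref{Flat:Disp}, $\widetilde{T}_\nu$ is an integral operator with kernel $\alpha(x,y)\kappa(d_g(x,y))$, supported where $d_g(x,y) \leq r_\nu$. The bound on $\kappa$ and \eqref{Res:L2} give
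$$ \|\widetilde{T}_\nu\|_{L^1 \to L^\infty} \lesssim |\zeta|^{-1}(|\zeta|/r_\nu)^{\frac{n-1}{2}}, \qquad
   \|\widetilde{T}_\nu\|_{L^2 \to L^2} \lesssim |\zeta|^{-1} r_\nu. $$
We interpolate by the Riesz-Thorin theorem, with weight $2/n$ on the first bound:
$$ \|\widetilde{T}_\nu\|_{L^p \to L^q} \lesssim |\zeta|^{-1} (|\zeta|/r_\nu)^{\frac{n-1}{n}} \, r_\nu^{\frac{n-2}{n}}
   = (r_\nu|\zeta|)^{-\frac1n} \leq 2^{-\frac{N-\nu}{n}}. $$
Both this bound and the error $r_\nu$ have sums over $0 \leq \nu<N$ that are bounded independently of $N$.
\end{proof}

\subsection{Remainder estimates}

\begin{lemma}
\label{Res:Long}
If $|\zeta| \geq 1$, then
$$ T(1-\chi_0) = R(z)S(z)R(z) \qquad \text{with} \qquad \|S(z)\|_{L^2 \to L^2} \lesssim |\zeta|. $$
\end{lemma}

\begin{proof}
The function $1-\chi_0$ vanishes near $t=0$. Two applications of \eqref{Res:Identity} give
$$ (-\Delta_g+z)^2 \, T(1-\chi_0) = T(b), \qquad b=L^2(1-\chi_0). $$
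All these operators commute, so the factorization holds with $S(z)=T(b)$. The function $b$ is supported in $[\eps/2,\eps]$ and $|b|+|b'| \lesssim |\zeta|^2$. The bound on $S(z)$ is therefore \eqref{Res:L2} with $r=\eps$.
\end{proof}

\subsection{Resolvent estimates}

Let $K(\zeta)=\|R(\zeta^2)\|_{L^p \to L^q}$. This number is finite for each $\zeta$, because $R(\zeta^2)$ maps $H^{-1}$ to $H^1$.

\subsubsection{$L^2$ estimates}

\begin{lemma}
\label{Res:EnergyLem}
If $u \in \Cinf(M)$ and $f=(-\Delta_g+\zeta^2)u$, then
\begin{align}
\label{Res:Energy}
  |\zeta| \, (\re \zeta) \, \|u\|_2^2 \leq \|f\|_p \|u\|_q.
\end{align}
Consequently,
\begin{align}
\label{Res:Half}
  \|R(\zeta^2)\|_{L^2 \to L^q}^2 = \|R(\zeta^2)\|_{L^p \to L^2}^2 \leq \frac{K(\zeta)}{|\zeta| \re \zeta}.
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
$$ \re \bigg( \bar{\zeta} \int_M f \, \bar{u} \, \dd V_g \bigg) = (\re \zeta) \big( \|\nabla u\|_2^2 + |\zeta|^2\|u\|_2^2 \big), $$
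and \eqref{Res:Energy} follows from H\"older's inequality. Inserting $\|u\|_q \leq K(\zeta)\|f\|_p$ yields the inequality in \eqref{Res:Half}. The two norms there are equal by duality, since $R(\zeta^2)$ is its own transpose.
\end{proof}

\subsubsection{Proof of Theorem \ref{Intro:MainThm}}

Suppose first that $\re \zeta \geq 1/\eps$. Proposition \ref{Res:Short} and Lemma \ref{Res:Long} give
$$ K(\zeta) \leq C_1 + C_2 \, |\zeta| \, \|R(z)\|_{L^2 \to L^q} \|R(z)\|_{L^p \to L^2}, $$
where $C_1$ and $C_2$ depend only on $(M,g)$. By \eqref{Res:Half},
$$ K(\zeta) \leq C_1 + \frac{C_2}{\re \zeta} \, K(\zeta). $$
Since $K(\zeta)$ is finite, we conclude that
\begin{align}
\label{Res:Large}
  K(\zeta) \leq 2C_1 \qquad \text{when} \quad \re \zeta \geq \mu := \max(2C_2,1/\eps).
\end{align}

Now assume only that $\re \zeta \geq \delta$, with $0<\delta<1$. Let $u \in \Cinf(M)$ and $f=(-\Delta_g+\zeta^2)u$. Put $\zeta_1=\zeta+\mu$. Then $\re \zeta_1 \geq \mu$ and
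$$ |\zeta| \leq |\zeta_1| \leq (1+\mu/\delta)|\zeta| \lesssim \delta^{-1}|\zeta|. $$
We have
$$ u = R(\zeta_1^2)f + \mu(\zeta+\zeta_1) \, R(\zeta_1^2)u. $$
Apply \eqref{Res:Large} and \eqref{Res:Half} at $\zeta_1$, and then \eqref{Res:Energy} at $\zeta$:
$$ \|u\|_q \lesssim \|f\|_p + |\zeta_1|^{\frac12}\|u\|_2 \lesssim \|f\|_p + \delta^{-1} \|f\|_p^{\frac12} \|u\|_q^{\frac12}. $$
As $\|u\|_q$ is finite, this implies $\|u\|_q \lesssim \delta^{-2}\|f\|_p$, which is \eqref{Intro:MainEst}. \qed

\section{Relation with spectral cluster estimates}
\label{Sec:Clu}

The proofs in \cite{BSSY,Cue} start from Sogge's estimate at the exponent $q$. It is well known that the resolvent bound implies that estimate (see for instance \cite{FS}), so the argument above also gives an elementary proof of it. We include the deduction. For an integer $m \geq 0$, let $\Pi_m$ be the spectral projector of $\sqrt{-\Delta_g}$ on the interval $[m,m+1)$.

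\begin{clry}[\cite{Sog}]
For all $m \geq 0$ and $u \in L^2(M)$,
$$ \|\Pi_m u\|_{L^{\frac{2n}{n-2}}(M)} \lesssim (1+m)^{\frac12} \|u\|_{L^2(M)}. $$
\end{clry}

\begin{proof}
Take $\zeta=1+im$. Theorem \ref{Intro:MainThm} and \eqref{Res:Half} give $\|R(\zeta^2)\|_{L^2 \to L^q} \lesssim (1+m)^{-1/2}$. For $\tau \in [m,m+1)$ we have $|\tau^2+\zeta^2| \lesssim 1+m$. Hence
$$ \|\Pi_m u\|_q \lesssim (1+m)^{-\frac12} \|(-\Delta_g+\zeta^2)\Pi_m u\|_2 \lesssim (1+m)^{\frac12}\|u\|_2. \qedhere $$
\end{proof}

\end{document}
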